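\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A new $S^3$ truncation of chiral six-dimensional supergravity,\\ and the classification of its half-maximal truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the bosonic sector of six-dimensional ${\cal N}=(2,0)$ supergravity with any number $n$ of tensor multiplets has a consistent $S^3$ truncation to the ${\cal N}=8$ Chern-Simons supergravity with gauge group ${\rm SO}(4)$ and target space ${\rm SO}(8,n)/({\rm SO}(8)\times{\rm SO}(n))$. This truncation keeps all $n$ spin-$\frac12$ multiplets and the whole moduli space of AdS$_3\times S^3$, whereas the known one keeps $n-1$ of them. We give every component of the non-linear ansatz and verify all field equations analytically. We then determine which finite sets of ${\cal N}=(4,4)$ multiplets can be retained in a consistent truncation. Up to symmetry there are exactly two maximal sets, the new one and the known one. No higher Kaluza-Klein multiplet can be kept.
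\end{abstract}

\tableofcontents

\section{Introduction}

A Kaluza-Klein truncation is consistent if every solution of the reduced theory is an exact solution of the original one. On spheres this depends on cancellations that no symmetry enforces. In the classic examples AdS$_4\times S^7$, AdS$_7\times S^4$ and AdS$_5\times S^5$ \cite{dWN,NVvN,BHS}, the retained fields form the massless graviton multiplet. On AdS$_3\times S^3$ that multiplet has no local degrees of freedom, so a truncation with local dynamics must choose among the matter multiplets.

For ${\cal N}=(2,0)$ supergravity with $n$ tensor multiplets, the lightest of these are $n$ spin-$\frac12$ multiplets $({\bf2},{\bf2})_S$, which contain the moduli, and $n+1$ spin-1 multiplets $({\bf3},{\bf3})_S$ \cite{DKSS,deBoer}. Building on the ${\cal N}=(1,0)$ reductions of \cite{CLP,DSSV} and the twist matrices of \cite{HMS}, Samtleben and Sar{\i}o\u{g}lu \cite{SS} worked out a truncation for $n=1$ that keeps one spin-1 multiplet. Its extension to all $n$ is based on ${\rm SO}(8,n+3)$ and keeps one spin-1 multiplet and $n-1$ spin-$\frac12$ multiplets \cite{HMS,Eloy}. An ${\cal N}=(1,0)$ version has been applied to microstate geometries \cite{MWW}, and a further truncation of the non-chiral theory was found in \cite{ELS}.

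This leaves two questions. The first is whether all $n$ spin-$\frac12$ multiplets can be kept. Arutyunov, Pankiewicz and Theisen \cite{APT} found indications for such a truncation in the cubic couplings, and the candidate three-dimensional theory was constructed in \cite{NS1}. The second, raised in \cite{SS}, is whether higher Kaluza-Klein multiplets can be kept, as in the three-dimensional theories of \cite{NS2}. We answer both.

\begin{itemize}
\item[(A)] For every $n$, the bosonic sector of the ${\rm SO}(8,n)$ theory of \cite{NS1} with gauge group ${\rm SO}(4)$ is a consistent truncation of the six-dimensional theory with $n$ tensor multiplets. The ansatz is (\ref{scalars})--(\ref{G}).
\item[(B)] Consider a consistent truncation around AdS$_3\times S^3$ that keeps the supergravity multiplet and finitely many other complete multiplets. Then its matter consists either of spin-$\frac12$ multiplets alone, or of exactly one $({\bf3},{\bf3})_S$ and at most $n-1$ spin-$\frac12$ multiplets. All these possibilities occur.
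\end{itemize}

Several earlier ideas are related to (A). Generalized $G$-structures \cite{Malek,CJPW} suggest looking for a truncation with structure group ${\rm SO}(3)$ inside ${\rm SO}(8,n+3)$. This is how we guessed the ansatz, although the proof makes no use of it. One may also view the ${\rm SO}(8,n)$ model as a subsector of the ${\rm SO}(8,n+4)$ model of \cite{NS2}, in the manner of \cite{RST}, but the known uplift of that model needs $n+1$ tensor multiplets. The closest non-linear precursors are the purely NS superstrata of \cite{GHW} and the ``special locus'' of \cite{Micro,RW}. These lie within the truncation of \cite{MWW}, and on them the six-dimensional tensor fields become algebraically related.

Classifications like (B) have been obtained for higher-dimensional AdS vacua within exceptional field theory, see for instance \cite{MSV}. We assume only that the ansatz is local. Our obstruction is the coupling to massive gravitons, whose role goes back to \cite{DNPW,DPS}.

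Section~\ref{sec:3D} defines the three-dimensional theory and section~\ref{sec:ansatz} gives the uplift formulas. We prove (A) in section~\ref{sec:proof} and (B) in section~\ref{sec:class}. Section~\ref{sec:examples} contains examples and section~\ref{sec:concl} some closing remarks. The Ricci tensor of the ansatz is derived in the appendix.

\section{The three-dimensional supergravity}
\label{sec:3D}

\subsection{Lagrangian and field equations}

Let $W=\R^{p,n}$, with $p$ positive and $n$ negative directions. The ${\cal N}=(2,0)$ theory has $p=4$ and the ${\cal N}=(1,0)$ theory has $p=0$. We keep $p$ arbitrary until section~\ref{sec:class}.

The scalars are described by a self-adjoint involution $M$ of $\R^4\oplus W$ for which $\langle\cdot,M\cdot\rangle$ is positive definite. They parametrize ${\rm SO}(4+p,n)/({\rm SO}(4+p)\times{\rm SO}(n))$. The gauge group ${\rm SO}(4)$ acts on $\R^4$, with indices $A,B$, covariant derivative $D=d+A$ and curvature $F$. Define
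\begin{equation}
\Pi=\tfrac12(1+M)\,,\qquad m_{AB}=\langle e_A,\Pi e_B\rangle\,,\qquad J=\tfrac12\,(DM)M\,.
\end{equation}
The matrix $m$ satisfies $m\geq1$. The Lagrangian is
\begin{align}
{\cal L}&=\big(R-\tfrac12\tr J_\mu J^\mu-V\big)\vol-\tfrac14\,\eps_{ABCD}\,A^{AB}\wedge\big(dA^{CD}+\tfrac23A^{CE}\wedge A^{ED}\big)\,,\label{L3}\\
V&=\det m\;\big(2-\tr m^{-1}\big)\,.\label{V}
\end{align}
It has a global ${\rm O}(p,n)$ symmetry. We use signature $(-++)$ and $a\wedge *b=(a\cdot b)\vol$, so that $**=-1$. The field equations are
\begin{align}
R_{\mu\nu}&=\tfrac12\tr J_\mu J_\nu+Vg_{\mu\nu}\,,\label{E3}\\
*J_{AB}&=\tfrac12\,\eps_{ABCD}F_{CD}\,,\label{CS}\\
D^\mu J_\mu&=[\Pi,V']\,,\qquad V'\equiv\frac{\partial V}{\partial m}=Vm^{-1}+(\det m)\,m^{-2}\,,\label{S3}
\end{align}
where $V'$ acts as zero on $W$.

For $p=4$, (\ref{L3}) is the bosonic Lagrangian of ${\cal N}=8$ supergravity \cite{NS1} with embedding tensor $\theta_{ABCD}=\pm\frac14\eps_{ABCD}$, in the conventions of eqs.~(2.1)--(2.8) of \cite{ELS}. Their potential becomes $\frac18(s_4-s_2-2s_1-3)$, where the $s_j$ are the elementary symmetric polynomials in the eigenvalues of $2m-1$. This equals (\ref{V}).

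\subsection{Extrema of the scalar potential}
\label{sec:extrema}

Using ${\rm SO}(4)\times{\rm O}(p,n)$ we can write $m={\rm diag}(m_A)$ with $m_A=\cosh^2\rho_A$, where at most $n$ of the $\rho_A$ are non-zero. Stationarity requires, for each $A$, either $\rho_A=0$ or $\sum_{B\neq A}m_B^{-1}=2$. The non-zero $|\rho_A|$ are therefore equal, and the solutions are
\begin{equation}
\begin{array}{lll}
m=1\,,& V=-2\,,&\\
m={\rm diag}(2,2,2,1)\,,& V=-4\,,& n\geq3\,,\\
m=\frac32\,,& V=-\frac{27}8\,,& n\geq4\,.
\end{array}
\label{vacua}
\end{equation}
The first is the supersymmetric vacuum, with moduli space ${\rm SO}(p,n)/({\rm SO}(p)\times{\rm SO}(n))$. Around it there are $pn$ massless scalars, and $4n$ scalars of squared mass $-1$ that form $n$ vectors of the gauge group. For $p=4$ these are the bosons of $n$ multiplets $({\bf2},{\bf2})_S$.

\section{Uplift formulas}
\label{sec:ansatz}

\subsection{Six-dimensional field equations}

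Let $U=\R\e\oplus W=\R^{p+1,n}$, with $\langle\e,\e\rangle=1$. The six-dimensional fields are a metric, a $U$-valued three-form $G$, and a self-adjoint involution $\M$ of $U$ with $\langle\cdot,\M\cdot\rangle$ positive definite.

Choose orthonormal bases $z_i$ and $u_r$ of the $+1$ and $-1$ eigenspaces of $\M$, so that $\langle u_r,u_s\rangle=-\delta_{rs}$. Derivatives will always include the composite connections on the indices $i,r$. The derivatives of $u_r$ and $z_i$ are then $\pi_{ir}z_i$ and $\pi_{ir}u_r$, for a matrix $\pi$ of one-forms. With $G=H^iz_i+H^ru_r$, the field equations are \cite{Romans}
\begin{align}
dG&=0\,,\qquad \star G=\M G\,,\label{F6}\\
\hat\nabla^M\pi_{M\,ir}&=-\tfrac23\,H^i_{MNP}H^{r\,MNP}\,,\label{S6}\\
\hat R_{MN}&={\cal S}_{MN}+\tr\pi_M\pi_N^T\,,\qquad {\cal S}_{MN}\equiv\langle G_{MPQ},\M G_N{}^{PQ}\rangle\,.\label{E6}
\end{align}
These are eqs.~(2.3)--(2.6) of \cite{APT} with $\pi=-\sqrt2P$.

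\subsection{The ansatz}

Let $\Y\in\R^4$ be a point of the unit sphere and $e_a$ an orthonormal basis of its tangent space. We orient $(e_1,e_2,e_3,\Y)$ positively, and an index $4$ denotes the component along $\Y$. Set
\begin{equation}
D\Y=\theta^ae_a\,,\qquad\omega=\theta^1\wedge\theta^2\wedge\theta^3\,,\qquad\omega_a=\tfrac12\eps_{abc}\,\theta^b\wedge\theta^c\,.
\end{equation}
At each point we identify $\R\Y\oplus W$ with $U$ through $\Y\leftrightarrow\e$. Subscripts $U$ and $W$ denote orthogonal projections. Define
\begin{equation}
h_{ab}=m_{ab}\,,\qquad Z^2=\det h=\det m\;\Y\cdot m^{-1}\Y\,,\qquad B_a=h^{-1}_{ab}\,(\Pi e_b)_U\,.
\end{equation}
Our reduction ansatz is
\begin{align}
\tfrac12(1+\M)\,x&=(\Pi x)_U-B_a\,\langle e_a,\Pi x\rangle\qquad\text{for }x\in U\,,\label{scalars}\\
ds_6^2&=Z\,ds_3^2+Z^{-1}\,m_{AB}\,D\Y^AD\Y^B\,,\label{metric}\\
G&=\e\,\Big(\omega+\tfrac14\eps_{abc}F_{ab}\wedge\theta^c-\tfrac12V\,\vol\Big)-\tfrac12\,d\Big(B_a\,\omega_a+(*J\,\Y)_W\Big)\,.\label{G}
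\end{align}
Equation (\ref{scalars}) says that the $-1$ eigenspace of $\M$ is the projection to $U$ of the $-1$ eigenspace of $M$. The ansatz does not depend on the choice of the $e_a$, and it is smooth on the whole sphere because $m\geq1$. The six-dimensional orientation is $\omega\wedge\vol$.

Statement (A) is that (\ref{E3})--(\ref{S3}) imply (\ref{F6})--(\ref{E6}).

\section{Proof of consistency}
\label{sec:proof}

We write $D_\mu$ for derivatives along the frame dual to $(dx^\mu,\theta^a)$ in the three external directions, and $\nabla_a$ for derivatives on the round sphere. The vectors $\Y$ and $e_a$ are covariantly constant under $D_\mu$. With $\F_a\equiv F_{a4}$, the covariant exterior derivatives of $\theta^a$ and $F_{ab}$ are $\F_a$ and $\theta^a\wedge\F_b-\theta^b\wedge\F_a$. It follows that
\begin{equation}
d\omega=\F_a\wedge\omega_a=-\tfrac14\,d\big(\eps_{abc}F_{ab}\wedge\theta^c\big)\,,\qquad D^2B_a=F_{ab}B_b-\F_c\nabla_cB_a\,.
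\label{structure}
\end{equation}

\subsection{Adapted variables}

The $-1$ eigenspace of $M$ is a graph over that of $\M$. So there is a $3\times n$ matrix $t$ such that the eigenspaces of $M$ are spanned by
\begin{equation}
(-1):\quad N_r=u_r+t_{ar}e_a\,,\qquad\qquad(+1):\quad z_i\,,\quad f_a=e_a+t_{ar}u_r\,.
\end{equation}
The Gram matrices of the $f_a$ and the $N_r$ are $S$ and $-\Sigma$, where
\begin{equation}
S=1-tt^T\,,\qquad\Sigma=1-t^Tt\,,\qquad St=t\Sigma\,,\qquad\Sigma^{-1}=1+t^TS^{-1}t\,.
\end{equation}
Since $\Pi e_a=S^{-1}_{ab}f_b$, we have $h=S^{-1}$ and $B_a=t_{ar}u_r$. Expand $\e=\alpha_iz_i+\gamma_ru_r$ and define
\begin{equation}
\lambda=\alpha^2=1+\gamma^2\,,\qquad w=t\gamma\,,\qquad\tau=\tr S\,,\qquad\kappa=Z^{-2}h\,.
\end{equation}
The metric (\ref{metric}) is $Z(ds_3^2+\kappa_{ab}\theta^a\theta^b)$. From $m_{a4}=-(hw)_a$ and $m_{44}=\lambda+w\cdot hw$ we obtain
\begin{gather}
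\det m=\lambda Z^2\,,\qquad m^{-1}\Y=\frac{\Y+w_ae_a}{\lambda}\,,\qquad m^{-1}(e_a-w_a\Y)=S_{ab}e_b\,,\label{minv}\\
\V\equiv V/Z^2=\lambda(2-\tau)-1-w^2\,.\label{Vcal}
\end{gather}

\paragraph{Derivatives along the sphere.}
As $M$ does not depend on $\Y$, the derivative of $N_r$ in the direction $e_c$ stays in the $-1$ eigenspace. As a vector of $\R^4\oplus W$, this derivative is
\[
\pi_{c\,ir}z_i-\gamma_re_c+(\nabla_ct_{ar})\,e_a-t_{cr}\Y\,.
\]
It must be orthogonal to $z_i$ and $f_a$. Together with $d\e=0$, this gives
\begin{equation}
\pi_{c\,ir}=\alpha_it_{cr}\,,\quad\nabla_ct_{ar}=\delta_{ac}\gamma_r-w_at_{cr}\,,\quad\nabla_c\alpha=-w_c\,\alpha\,,\quad\nabla_c\gamma_r=-\lambda\,t_{cr}\,,
\label{vert1}
\end{equation}
and hence
\begin{equation}
\begin{gathered}
\nabla_cS_{ab}=-w_aS_{bc}-w_bS_{ac}\,,\qquad\nabla_cw_a=\lambda S_{ac}-\delta_{ac}-w_aw_c\,,\\
\nabla_c\ln Z=w_c\,,\qquad\nabla_a(Z^2S_{ab})=Z^2(Sw-\tau w)_b\,.
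\end{gathered}
\label{vert2}
\end{equation}

\paragraph{External derivatives.}
From now on $\pi$ without an index stands for $\pi_\mu dx^\mu$. We introduce the external one-forms
\begin{equation}
\begin{gathered}
v=Dt\,,\qquad X=vt^T\,,\qquad(X-X^T)_{ab}=\eps_{abc}y_c\,,\qquad\hat y=\kappa^{-1}y\,,\\
\zeta=v\gamma\,,\qquad\xi=t\pi^T\alpha\,,\qquad L=\tfrac12h^{-1}Dh=\tfrac12(X+X^T)h\,,\qquad E_a=h_{ab}\,\M DB_b\,.
\end{gathered}
\end{equation}
They satisfy
\begin{equation}
DB_a=(t\pi^T)_{ai}z_i+v_{ar}u_r\,,\qquad DS=-X-X^T\,,\qquad Dw=\zeta-\xi\,.
\end{equation}
We also need the quadratic expressions
\begin{equation}
(\T_{\mu\nu})_{ab}=\langle D_\mu B_a,\M D_\nu B_b\rangle\,,\qquad\T=\T_\mu{}^\mu\,,\qquad\Theta=y_\mu\cdot\hat y^\mu\,.
\end{equation}

The current $J$ is skew-adjoint and exchanges the two eigenspaces of $M$. It is fixed by
\begin{equation}
JN_r=\Pi\,DN_r=\pi_{ir}z_i+(hv)_{ar}f_a\,.
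\label{JN}
\end{equation}
Using $\Sigma^{-1}t^T=t^Th$, this gives $Je_a=-(ht)_{ar}JN_r+(hv\Sigma^{-1})_{ar}N_r$. The tangential and $U$ components of this relation are
\begin{equation}
J_{ab}=-\big(h(X-X^T)h\big)_{ab}=-\eps_{abc}\hat y_c\,,\qquad(Je_a)_U+J_{ab}B_b=-E_a\,.
\label{Jcomp}
\end{equation}
Contracting the second equation with $\e$ yields
\begin{equation}
j_a\equiv J_{a4}=\big(h(\xi+\zeta)+w\times\hat y\big)_a\,.
\label{j}
\end{equation}
The norm of (\ref{JN}) is $\tr(\pi\Sigma^{-1}\pi^T)+\tr(hv\Sigma^{-1}v^T)$. Inserting $\Sigma^{-1}=1+t^Tht$ and splitting $X$ into its symmetric and antisymmetric parts, we find
\begin{equation}
\tfrac12\tr J_\mu J_\nu=\tr\pi_\mu\pi_\nu^T+\tr h\T_{\mu\nu}+\tr L_\mu L_\nu+\tfrac12\,y_\mu\cdot\hat y_\nu\,.
\label{kin}
\end{equation}

\paragraph{The three-dimensional equations.}
The Chern-Simons equation (\ref{CS}) becomes
\begin{equation}
\F_a=-*\hat y_a\,,\qquad *F_{ab}=-\eps_{abc}\,j_c\,.
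\label{CScomp}
\end{equation}
Next we apply (\ref{S3}) to $N_r$ and contract with $z_i$ and $f_a$. On the left we use (\ref{JN}) and $DN_r=JN_r-N_s(t^Thv)_{sr}$. On the right we use (\ref{minv}) and the fact that the $\R^4$ components of $z_i$, $f_a$ and $N_r$ are
\[
\alpha_i\Y\,,\qquad e_a-w_a\Y\,,\qquad t_{ar}(e_a-w_a\Y)-(\Sigma\gamma)_r\Y\,.
\]
The result is
\begin{align}
D^\mu\pi_\mu+2\pi^\mu t^Thv_\mu&=Z^2\,\alpha\,\big[(\tau-1)\Sigma\gamma-\Sigma^2\gamma\big]^T\,,\label{eqpi}\\
D^\mu v_\mu+2X^\mu hv_\mu-t\,\pi_\mu^T\pi^\mu&=Z^2\big[\V St+\lambda St\Sigma-Sw\,(\Sigma\gamma)^T\big]\,.\label{eqv}
\end{align}
Call ${\cal P}$ the right-hand side of (\ref{eqv}) multiplied by $t^T$; it is a symmetric matrix. Then $D^\mu X_\mu=\T-2X^\mu hX_\mu+{\cal P}$. With $Dh=h(X+X^T)h$ we get
\begin{align}
D^\mu L_\mu&=\big[\T+{\cal P}-\tfrac12(X-X^T)^\mu h(X-X^T)_\mu\big]h\nonumber\\
&=\T h+\tfrac12\Theta-\tfrac12\,\hat y^\mu y_\mu^T+Z^2\big[\V(1-S)+\lambda S(1-S)-Sww^T\big]\,.
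\label{DL}
\end{align}

\subsection{Three-forms}

The form (\ref{G}) is closed, by (\ref{structure}) and because $V$ does not depend on $\Y$. To check self-duality we decompose it by the number of external legs:
\begin{align}
G_0&=Q\,\omega\,,\qquad Q\equiv\e-\tfrac12\nabla_aB_a\,,\nonumber\\
G_1&=-\tfrac12\,DB_a\wedge\omega_a\,,\nonumber\\
G_2&=\big(\tfrac14\,\e\,\eps_{abc}F_{ab}-\tfrac12\eps_{abc}B_a\F_b-\tfrac12*(Je_c)_W\big)\wedge\theta^c\,,\nonumber\\
G_3&=-\tfrac12\big(V\e+(D^\mu J_\mu\Y)_W\big)\vol\,.
\end{align}
From (\ref{vert1}),
\begin{equation}
\begin{gathered}
Q=\tfrac12(\tau-1)\,\alpha_iz_i-\tfrac12(\Sigma\gamma)_ru_r\,,\\
4|Q|^2\equiv4\langle Q,\M Q\rangle=\lambda(\tau-1)^2+\lambda-1-w^2-w\cdot Sw\,.
\end{gathered}
\label{Q}
\end{equation}
By (\ref{CS}) and (\ref{Jcomp}),
\begin{equation}
G_2=-\tfrac12*\big[(Je_c)_U+J_{ca}B_a\big]\wedge\theta^c=\tfrac12*E_c\wedge\theta^c\,.
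\end{equation}
For $G_3$, equation (\ref{S3}) gives $(D^\mu J_\mu\Y)_W=(\Pi V'\Y)_W$. From (\ref{minv}),
\begin{equation}
\begin{aligned}
V'\Y&=Z^2\big[(2-\tau)(\Y+w_ae_a)+(Sw)_ae_a\big]\,,\\
\Pi V'\Y&=Z^2\big[(2-\tau)\,\alpha_iz_i+w_af_a\big]\,.
\end{aligned}
\end{equation}
The component of the last vector along $\Y$ is $V+Z^2$. Therefore
\begin{equation}
G_3=-\tfrac12Z^2\big[(2-\tau)\,\alpha_iz_i+w_aB_a-\e\big]\vol=Z^2\,\M Q\;\vol\,.
\end{equation}
The Hodge star on three-forms is Weyl invariant, and $\det\kappa=Z^{-4}$. Hence $\star\omega=Z^2\vol$, and $\star(\beta\wedge\omega_a)=-h_{ab}*\beta\wedge\theta^b$ for any external one-form $\beta$. We conclude that $G_3=\M\star G_0$ and $G_2=\M\star G_1$. Since $\star^2=1$, this proves (\ref{F6}).

The components of $G$ are thus
\begin{equation}
\begin{aligned}
G_{abc}&=Q\,\eps_{abc}\,,& G_{\mu ab}&=-\tfrac12\eps_{abc}D_\mu B_c\,,\\
G_{\mu\nu a}&=\tfrac12\eps_{\mu\nu\rho}E^\rho_a\,,& G_{\mu\nu\rho}&=Z^2\M Q\,\eps_{\mu\nu\rho}\,.
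\end{aligned}
\label{Gcomp}
\end{equation}

\subsection{Scalars}

The volume form of (\ref{metric}) is $Z\,\omega\wedge\vol$, so
\begin{equation}
Z\,\hat\nabla^M\pi_M=D^\mu\pi_\mu+\nabla_a\big(Z^2S_{ab}\pi_b\big)\,.
\end{equation}
By (\ref{vert1}), (\ref{vert2}) and $t^TSw=\Sigma\gamma-\Sigma^2\gamma$, the last term is $Z^2\alpha\,[(\tau-1)\Sigma\gamma+\Sigma^2\gamma]^T$. Adding (\ref{eqpi}) gives
\begin{equation}
Z\,\hat\nabla^M\pi_M=2Z^2(\tau-1)\,\alpha(\Sigma\gamma)^T-2\pi^\mu t^Thv_\mu\,.
\end{equation}
On the other hand, (\ref{Gcomp}) gives
\begin{equation}
Z\,H^i_{MNP}H^{r\,MNP}=12Z^2Q^iQ^r+3(\pi^\mu t^Thv_\mu)_{ir}\,.
\end{equation}
With (\ref{Q}), the two expressions satisfy (\ref{S6}).

\subsection{Einstein equations}

We use matrix notation for the internal components. Contracting (\ref{Gcomp}) gives
\begin{align}
{\cal S}_{\mu\nu}&=\tr h\T_{\mu\nu}-g_{\mu\nu}\big(\tfrac12\tr h\T+2Z^2|Q|^2\big)\,,\label{T1}\\
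\kappa^{-1}{\cal S}&=-\T h+\tfrac12\tr h\T+2Z^2|Q|^2\,,\label{T2}\\
{\cal S}_{\mu a}&=-2\langle E_{\mu a},Q\rangle-\tfrac12\eps_{abc}\eps_{\mu\nu\rho}\langle D^\nu B_b,D^\rho B_c\rangle\,.\label{T3}
\end{align}
The Ricci tensor, computed in the appendix, is
\begin{align}
\hat R_{\mu\nu}&=R_{\mu\nu}-\tr L_\mu L_\nu-\tfrac12\,\F_{\mu\rho}\cdot\kappa\F_\nu{}^\rho-\Xi\,g_{\mu\nu}\,,\label{R1}\\
\kappa^{-1}\hat R&=Z^2S\big[\lambda\tau+1+w^2-2\lambda S-ww^T\big]-D^\mu L_\mu+\tfrac14\F^{\mu\nu}\F_{\mu\nu}^T\,\kappa+\Xi\,,\label{R2}\\
\hat R_{\mu a}&=\tfrac12D^\nu(\kappa\F_{\mu\nu})_a+\nabla_b(L_\mu)_{ba}-\nabla_a\tr L_\mu-\tr L_\mu L_a\,,\label{R3}
\end{align}
where $L_a=\frac12h^{-1}\nabla_ah$ and $2\,\Xi=\tr D^\mu L_\mu+\nabla_a(Z^2S_{ab}w_b)$.

By (\ref{vert2}), $\nabla_a(Z^2S_{ab}w_b)=Z^2[\lambda\tr S^2-(1+w^2)\tau]$. Adding the trace of (\ref{DL}) and using (\ref{Vcal}) and (\ref{Q}),
\begin{align}
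2\,\Xi&=\tr h\T+\Theta+Z^2\big[\V(3-\tau)+\lambda\tau-(1+w^2)\tau-w\cdot Sw\big]\nonumber\\
&=\tr h\T+\Theta+2V+4Z^2|Q|^2\,.
\label{Xi}
\end{align}

\paragraph{External components.}
From (\ref{CScomp}), $\F_{\mu\rho}\cdot\kappa\F_\nu{}^\rho=y_\mu\cdot\hat y_\nu-g_{\mu\nu}\Theta$. Insert this, (\ref{E3}), (\ref{kin}) and (\ref{Xi}) into (\ref{R1}). The terms in $L$, $y$ and $V$ cancel, and what remains is $\tr\pi_\mu\pi_\nu^T$ plus (\ref{T1}).

\paragraph{Internal components.}
Here $\frac14\F^{\mu\nu}\F_{\mu\nu}^T\kappa=-\frac12\hat y^\mu y_\mu^T$. Insert this, (\ref{DL}) and (\ref{Xi}) into (\ref{R2}), and subtract (\ref{T2}). The terms with external derivatives cancel, leaving
\begin{equation}
\kappa^{-1}(\hat R-{\cal S})=Z^2S\big[\lambda\tau+1+w^2+\V-2\lambda S-\lambda(1-S)\big]=Z^2\lambda\,S(1-S)\,.
\end{equation}
This is the required value, since $\tr\pi_a\pi_b^T=\lambda(1-S)_{ab}$ by (\ref{vert1}).

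\paragraph{Mixed components.}
We have $\kappa\F=-*y$ and $y_a=-\eps_{abc}\langle DB_b,B_c\rangle$. Hence
\begin{equation}
\tfrac12D^\nu(\kappa\F_{\mu\nu})_a=\tfrac12\eps_{abc}\big(*\langle D^2B_b,B_c\rangle\big)_\mu-\tfrac12\eps_{abc}\eps_{\mu\nu\rho}\langle D^\nu B_b,D^\rho B_c\rangle\,.
\end{equation}
The last term matches the last term of (\ref{T3}). In the rest of the computation we suppress the indices $\mu$ and $a$. Using (\ref{structure}), (\ref{vert1}) and (\ref{CScomp}), and then (\ref{j}),
\begin{align}
\eps_{abc}*\langle D^2B_b,B_c\rangle&=(2-\tau+S)\,j-2\,w\times\hat y+w\times S\hat y\nonumber\\
&=(2-\tau+S)\,h(\xi+\zeta)-h(X-X^T)w\,.
\label{mix1}
\end{align}
The second step uses the identity $S(w\times\hat y)+Sw\times\hat y+w\times S\hat y=\tau\,w\times\hat y$, together with $Sw\times\hat y=h(X-X^T)w$, which follows from (\ref{Jcomp}).

For the other terms in (\ref{R3}), we write $L=-\frac12(DS)h$ and apply (\ref{vert2}):
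\begin{equation}
\begin{gathered}
\nabla_bL_{ba}=\tfrac12\big[h(DS)w-(DS)hw+Dw+\tau\,hDw\big]\,,\\
\nabla_a\tr L=Dw\,,\qquad\tr LL_a=-\tfrac12(DS)hw\,.
\end{gathered}
\end{equation}
Their contribution to (\ref{R3}) is $\frac12h\,[(\tau-S)(\zeta-\xi)-(X+X^T)w]$. Adding half of (\ref{mix1}) gives
\begin{equation}
h\big[\zeta+(1-\tau)\xi-Xw\big]+\xi\,.
\end{equation}
By (\ref{Q}) the first term is $-2\langle E,Q\rangle$, and by (\ref{vert1}) the second is $\tr\pi\pi_a^T$. So (\ref{E6}) holds in all components, and (A) is proved.

\section{Classification of the finite truncations}
\label{sec:class}

\subsection{Setting}

We now take $p=4$ and expand around AdS$_3\times S^3$ with unit radii and $G=\e\,(\omega+\vol)$. Write $\Lambda_k=k(k+2)$. Apart from the supergravity multiplet, the spectrum consists of the following multiplets \cite{DKSS,deBoer}.
\begin{itemize}
\item $({\bf k+2},{\bf k+2})_S$, with $n$ copies for $k=0$ and $n+1$ copies for $k\geq1$. Each contains scalars with squared mass $\Lambda_k$ and harmonics of degree $k$, transforming as a vector of the global ${\rm SO}(4)\subset{\rm O}(4,n)$.
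\item $({\bf k+1},{\bf k+3})_S$ and $({\bf k+3},{\bf k+1})_S$ for $k\geq1$, the spin-2 multiplets of level $k$. Each contains one helicity of the massive graviton with harmonics of degree $k$. It also contains vector fields in the vector of the global ${\rm SO}(4)$, whose harmonics have curl eigenvalue $k+1$ in one multiplet and $-(k+1)$ in the other.
\end{itemize}

A finite truncation retains the supergravity multiplet and finitely many further complete multiplets. Where a multiplet has several copies, the retained ones form a real linear subspace of the space of copies. Consistency means that the discarded fields are local functions of the retained ones, starting at quadratic order, such that the three-dimensional equations imply the six-dimensional ones. We need this only at second order, in the following form.
\begin{itemize}
\item[(C)] Every local solution of the free equations of the retained fields extends locally to a six-dimensional solution to second order. In this solution each discarded field is a fixed quadratic expression in the first-order fields and finitely many of their derivatives.
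\end{itemize}
Local field redefinitions only change these quadratic expressions.

\subsection{Test fields}

Fix one positive direction in $W$. At linear order it carries $n$ massless six-dimensional scalars $\phi_r$ and a closed self-dual three-form $H$, none of which mix with the metric. Write
\begin{equation}
H=\Psi\,(\omega+\vol)+\A_a\wedge\omega_a-*\A_a\wedge\theta^a\,.
\end{equation}
The equation $dH=0$ reads
\begin{equation}
d\Psi=\nabla_a\A_a\,,\qquad\nabla_a\Psi+\nabla^\mu\A_{\mu a}=0\,,\qquad d\A_a=\eps_{abc}\nabla_b*\A_c\,,
\label{dH}
\end{equation}
where $d$ is now the three-dimensional exterior derivative. The scalars listed above are
\begin{equation}
\phi_r=c_r\Phi\,Y_k\,,\quad\A_a=\tfrac12c_0\,d\Phi\,\nabla_aY_k\,,\quad\Psi=-\tfrac12c_0\Lambda_k\Phi\,Y_k\,,\qquad\Box\Phi=\Lambda_k\Phi\,,
\label{modeS}
\end{equation}
with $Y_k$ a harmonic of degree $k$. The vector $(c_0,c_r)$ labels the copy of the multiplet, and $c_0$ is absent for $k=0$. The vector fields are
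\begin{equation}
\A_a=A\,\K_a\,,\qquad{\rm curl}\,\K=\mu\K\,,\qquad dA=\mu*A\,,\qquad\mu=\pm(k+1)\,.
\label{modeV}
\end{equation}

We use coordinates $ds_3^2=(d\varrho^2+2dx^+dx^-)/\varrho^2$, with $\vol=\varrho^{-3}dx^+\wedge dx^-\wedge d\varrho$. For any function $f$, the tensor
\begin{equation}
\psi=f(x^+)\,\varrho^{\,q-2}\,(dx^+)^2
\label{wave}
\end{equation}
is transverse and traceless, and is an eigentensor of the curl with eigenvalue $q-1$. It therefore obeys $(\Box+2)\psi=q(q-2)\psi$. The exponents $q=k+2$ and $q=-k$ give the two helicities of the graviton of level $k$.

We also need solutions that are compactly supported on the null plane $x^+=0$. The equation for $\Phi$ has the form
\begin{equation}
\partial_+\partial_-u={\cal O}u\,,
\label{char}
\end{equation}
with ${\cal O}$ an ordinary differential operator in $\varrho$. The equation $dA=\mu*A$ is solved by
\begin{equation}
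A_-=\partial_-^2u\,,\qquad A_\varrho=\Big(\partial_\varrho+\frac\mu\varrho\Big)\partial_-u\,,\qquad A_+=\partial_+\partial_-u-\frac\mu\varrho\Big(\partial_\varrho+\frac\mu\varrho\Big)u\,,
\end{equation}
provided $u$ obeys (\ref{char}) with ${\cal O}=-\frac12\varrho\,(\partial_\varrho-\mu/\varrho)\,\varrho^{-1}(\partial_\varrho+\mu/\varrho)$. Take a real, smooth, compactly supported function $\chi(x^-,\varrho)\not\equiv0$ and a large integer $N$. Then
\begin{equation}
u=\sum_{j=0}^N\frac{(x^+)^j}{j!}\,{\cal O}^j\partial_-^{N-j}\chi
\label{test}
\end{equation}
solves (\ref{char}) up to a term of order $(x^+)^N$. Its restriction to $x^+=0$ is $\partial_-^N\chi$, whatever ${\cal O}$ is.

By the Cauchy-Kovalevskaya theorem, at each point of $x^+=0$ the derivatives of (\ref{test}) up to order $N$ agree with those of an exact local solution. So any identity that involves finitely many derivatives and holds for all local solutions also holds for (\ref{test}) on $x^+=0$, once $N$ is large enough.

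\subsection{Spin-2 multiplets}

Suppose that some spin-2 multiplet is retained, and choose one of maximal level $k\geq1$. At first order, switch on its graviton $\delta g=\psi\,Y_k$, with $\psi$ as in (\ref{wave}), and its vector field $\A=A_1\K$.

The graviton modifies the Hodge star in the self-duality condition. The last equation of (\ref{dH}) becomes
\[
d\A_a=\eps_{abc}\nabla_b*(\A_c-Y_k\,\psi\cdot\A_c)\,.
\]
Let $\K'$ be a normalized harmonic with curl eigenvalue $\mu'$, and let $A_2$ be the second-order coefficient of $\K'$ in $\A$. Then
\begin{equation}
dA_2-\mu'*A_2=-\mu'\,C*(\psi\cdot A_1)\,,\qquad C=\int_{S^3}Y_k\,\K\cdot\K'\,.
\label{A2}
\end{equation}

We can arrange $C\neq0$ with $|\mu'|=2k+1$. In complex coordinates on $\R^4$, the one-form ${\cal Z}_1^{k-1}({\cal Z}_1d{\cal Z}_2-{\cal Z}_2d{\cal Z}_1)$ has curl eigenvalue $\pm(k+1)$. Either sign can be obtained by replacing ${\cal Z}_2$ with $\bar{\cal Z}_2$. Its product with the harmonic ${\cal Z}_1^k$ has eigenvalue $\pm(2k+1)$, and it remains to take suitable real and imaginary parts.

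The field $A_2$ then belongs to a multiplet of level $2k>k$, so it is discarded. By (C), its part bilinear in $f$ and $A_1$ is a finite sum $\sum_jf^{(j)}(x^+)\,a_j$, with each $a_j$ linear and local in $A_1$. Equation (\ref{A2}) holds for all smooth $f$, and therefore also for $f=\delta(x^+)$.

Let $A_1$, and a field $A'$ with $dA'=\mu'*A'$, both be built from (\ref{test}) with the same $\chi$ and $N$. Then $A_2\wedge A'$ has compact support, and
\begin{equation}
0=\int d(A_2\wedge A')=-\mu'C\int\psi^{\mu\nu}A_{1\mu}A'_\nu\,\vol=-\mu'C\int dx^-d\varrho\;\varrho^{\,q-1}\big(\partial_-^{N+2}\chi\big)^2\,.
\end{equation}
The right-hand side is non-zero, which is a contradiction. Hence no massive spin-2 multiplet is retained.

\subsection{Spin-1 and spin-$\frac12$ multiplets}

Now let the first-order solution be a sum of retained modes (\ref{modeS}). The metric is perturbed only at second order. The perturbation of the three-form along $\e$ enters the $(--)$ component of (\ref{E6}) multiplied by $g_{--}=0$. That component therefore reads
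\begin{equation}
\delta\hat R_{--}+2\,\delta g_{--}=T\,,\qquad T\equiv\partial_-\phi_r\,\partial_-\phi_r+4\,\A_{-a}\A_{-a}\,.
\end{equation}
Project onto a harmonic of degree $l\geq1$, and set ${\cal W}_\mu=\nabla^a\delta g_{\mu a}-\frac12\partial_\mu\delta g^a{}_a$. The left-hand side becomes
\begin{equation}
\delta R_{--}[\delta g]+\big(2+\tfrac12\Lambda_l\big)\delta g_{--}+\nabla_-{\cal W}_-\,,
\end{equation}
with $\delta R_{\mu\nu}$ the linearized three-dimensional Ricci tensor. The Kaluza-Klein spin-2 field of level $l$ is
\begin{equation}
\varphi_{\mu\nu}=\delta g_{\mu\nu}+\frac2{\Lambda_l}\nabla_{(\mu}{\cal W}_{\nu)}-\Big(g_{\mu\nu}+\frac1{\Lambda_l}\nabla_\mu\nabla_\nu\Big)\eta\,,
\end{equation}
where $\eta$ is a linear combination of Kaluza-Klein scalars; see eqs.~(2.18)--(2.21) of \cite{APT}. The combination $\delta R_{\mu\nu}+2\,\delta g_{\mu\nu}$ is invariant under linearized diffeomorphisms, and $\delta R_{--}[\eta g]=-\frac12\nabla_-\nabla_-\eta$. So ${\cal W}$ and $\eta$ drop out:
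\begin{equation}
\delta R_{--}[\varphi]+\big(2+\tfrac12\Lambda_l\big)\varphi_{--}=T^{(l)}\,.
\label{phieq}
\end{equation}
The left-hand side equals $-\frac12\big((\Box+2-\Lambda_l)\varphi\big)_{--}$ plus a term $\nabla_-(\cdots)_-$ that is local in $\varphi$.

By the previous subsection $\varphi$ is discarded, so by (C) it is local and quadratic in the first-order fields. Take these to be of the form (\ref{test}). Multiply (\ref{phieq}) by $\psi^{--}$, with $f=\delta(x^+)$ and $q=l+2$, and integrate. The left-hand side vanishes after integration by parts, so
\begin{equation}
\int_{x^+=0}dx^-d\varrho\;\varrho^{\,l+1}\,T^{(l)}=0\qquad\text{for all }l\geq1\,.
\label{moment}
\end{equation}

Apply this first to a single mode (\ref{modeS}), with the zonal harmonic $Y_k=\sin((k+1)\vartheta)/\sin\vartheta$. We have $Y_k^2=Y_0+Y_2+\dots+Y_{2k}$ and $|\nabla Y_k|^2=(\Lambda_k+\frac12\nabla^2)Y_k^2$. With $c^2=c_rc_r$,
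\begin{equation}
T=(\partial_-\Phi)^2\sum_{l=0,2,\dots,2k}\Big[c^2+c_0^2\big(\Lambda_k-\tfrac12\Lambda_l\big)\Big]Y_l\,.
\label{Tk}
\end{equation}
The integral of $\varrho^{\,l+1}(\partial_-\Phi)^2$ is positive, so the bracket must vanish for $l=2,4,\dots,2k$.
\begin{itemize}
\item For $k\geq2$, the conditions at $l=2$ and $l=4$ force $c_0=c_r=0$. No such multiplet is retained.
\item For $k=1$, the condition is $c^2=c_0^2$. The retained copies of $({\bf3},{\bf3})_S$ form a linear subspace contained in the light cone of $\R^{1,n}$. Such a subspace is either zero or a null line $\R\,(1,\nu)$, with $\nu$ a unit vector in $\R^n$.
\end{itemize}
Finally, suppose that the null line is retained together with a spin-$\frac12$ multiplet in the direction $c'\in\R^n$. Superpose the two modes, with the same $\chi$ and $N$. The $l=1$ part of $T$ on $x^+=0$ is $2(\nu\cdot c')(\partial_-^{N+1}\chi)^2Y_1$. So (\ref{moment}) gives $\nu\cdot c'=0$.

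\subsection{The complete list}

We have shown that the matter content of a finite consistent truncation is one of the following.
\begin{itemize}
\item[(I)] Spin-$\frac12$ multiplets spanning a subspace of $\R^n$, and nothing else.
\item[(II)] One spin-1 multiplet $({\bf3},{\bf3})_S$ along a null line $\R\,(1,\nu)$, and spin-$\frac12$ multiplets spanning a subspace of $\nu^\perp$.
\end{itemize}
All of these are realized. The six-dimensional theory with $n'\leq n$ tensor multiplets is the ${\rm O}(n-n')$-invariant sector of the one with $n$. Applying (A) to it gives case (I) with a subspace of dimension $n'$. For $n'\geq1$, the ${\rm SO}(8,n'+3)$ truncation \cite{HMS,SS,Eloy} keeps one $({\bf3},{\bf3})_S$ and $n'-1$ spin-$\frac12$ multiplets, so it gives case (II). The group ${\rm O}(n)$ acts transitively on the choices of each dimension. This proves (B).

In particular, the ${\rm SO}(n)$-singlet spin-1 multiplet, which has $c_r=0$, can never be retained. No finite model of \cite{NS2} that contains it, or that contains a multiplet with $k\geq2$, is a consistent truncation of the theory whose spectrum it was built to reproduce.

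The light-cone condition can be checked against the cubic couplings of \cite{APT}. At $k_1=k_2=k_3=2$, their vertices (2.59) and (2.60) couple the primaries $s^r$ and $\sigma$ to the massive graviton with coefficients $32$ and $-32/9$. The kinetic terms (2.24) and (2.25) have coefficients $96$ and $32$. For canonically normalized fields, the source thus cancels when $\sigma^2:s^2=3:1$. In (\ref{Tk}) the normalization is set by the $l=0$ term $c^2+3c_0^2$, and $c^2=c_0^2$ gives the same ratio.

\section{Some explicit uplifts}
\label{sec:examples}

\subsection{An AdS$_3$ vacuum}

At the vacuum $m=\frac32$ of (\ref{vacua}) we have $w=0$, $\tau=2$, $\lambda=\frac32$ and $Z^2=\frac{27}8$, so that $Q=\frac12\M\e$. In terms of four orthonormal negative vectors ${\bf w}_A\in W$, the uplift is
\begin{equation}
\begin{gathered}
ds_6^2=\big(\tfrac32\big)^{3/2}ds_3^2+\big(\tfrac32\big)^{-1/2}d\Y\cdot d\Y\,,\qquad\M\e=2\,\e+\sqrt3\,\Y^A{\bf w}_A\,,\\
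G=\e\,\big(\omega+\tfrac{27}{16}\vol\big)+\tfrac{\sqrt3}2\,\Y^A{\bf w}_A\,\omega\,.
\end{gathered}
\end{equation}
This has the same form as the solution in section~6.3 of \cite{SS}, up to the normalization of $G$ and the exchange of self-dual and anti-self-dual forms. There it was obtained from a different three-dimensional theory, so the agreement is a check of our formulas.

\subsection{Domain walls}

On the diagonal fields $\rho_A$ of section~\ref{sec:extrema}, the kinetic term is $\sum_A(\partial\rho_A)^2$ and $J_{AB}=0$, so the gauge field can be set to zero. The potential is
\begin{equation}
V=\sum_A(\partial_AP)^2-2P^2\,,\qquad P=\sqrt{\det m}\,.
\end{equation}
For a metric $R^2dx_{1,1}^2+du^2$, the first-order equations $d\rho_A/du=-\partial_AP$ and $d\ln R/du=P$ imply the field equations. Their solution is
\begin{equation}
m_A=1+\frac{a_A^2}{R^2}\,,\qquad ds_3^2=R^2dx_{1,1}^2+\frac{dR^2}{R^2\det m}\,,
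\end{equation}
with at most $n$ of the constants $a_A$ non-zero. In the coordinates ${\cal X}_A=(R^2+a_A^2)^{1/2}\,\Y_A$, the metric (\ref{metric}) becomes
\begin{equation}
ds_6^2=ZR^2\,dx_{1,1}^2+\frac{d{\cal X}\cdot d{\cal X}}{ZR^2}\,.
\end{equation}
This is the familiar form of the metric of parallel strings distributed in a flat transverse space.

\section{Conclusions}
\label{sec:concl}

Around AdS$_3\times S^3$, the ${\cal N}=(2,0)$ theory with $n$ tensor multiplets has two maximal finite half-maximal truncations, based on ${\rm SO}(8,n)$ and ${\rm SO}(8,n+3)$. Neither contains the other. The first is the one constructed here, and it is the only one that keeps all $4n$ moduli. For type IIB supergravity on K3 this means 84 moduli, against 80 in the second. It also shows that the tree-level dynamics of all $n$ lowest chiral primaries is governed exactly by the Chern-Simons theory (\ref{L3}), as suggested by the analysis of \cite{APT}.

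The proof of (A) does not depend on $p$. It also allows further sigma-model scalars that are constant on the sphere. Their field equation reduces to the three-dimensional one, and they add the same term to (\ref{E3}) and to the external components of (\ref{E6}). The truncation therefore exists in every ungauged ${\cal N}=(1,0)$ supergravity with tensor multiplets and hypermultiplets. We expect the case $p=0$, $n=1$ to describe the special locus of \cite{Micro,RW}, but we have not worked out the dictionary.

As in \cite{SS}, our uplift covers the bosonic fields only. The classification fixes which multiplets can be retained; it does not claim that the non-linear ansatz for a given set is unique. It does not apply to infinite truncations, to truncations with less supersymmetry, or to the ${\cal N}=(1,1)$ theory. The criterion (\ref{moment}) needs only the stress tensor of free fields, so it may also be useful in those cases and for AdS$_3\times S^2$.

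\appendix

\section{The Ricci tensor}

Write the metric (\ref{metric}) as $e^{2\sigma}\tilde g$, with $\sigma=\frac12\ln Z$ and $\tilde g=ds_3^2+\kappa_{ab}\theta^a\theta^b$. Define
\[
\tilde L_\mu=\tfrac12\kappa^{-1}D_\mu\kappa=L_\mu-2D_\mu\sigma\,,\qquad\tilde L_a=\tfrac12\kappa^{-1}\nabla_a\kappa=L_a-2\nabla_a\sigma\,.
\]
Since $\tr L=2\,d\sigma$, we have $\tr\tilde L=-4\,d\sigma$ and $\tr\tilde L\tilde L=\tr LL+4\,d\sigma\,d\sigma$.

The metric $\tilde g$ is a submersion over three-dimensional spacetime. O'Neill's formulas \cite{Besse} give
\begin{align}
\tilde R_{\mu\nu}&=R_{\mu\nu}+4D_{(\mu}D_{\nu)}\sigma-\tr\tilde L_\mu\tilde L_\nu-\tfrac12\F_{\mu\rho}\cdot\kappa\F_\nu{}^\rho\,,\nonumber\\
\kappa^{-1}\tilde R&=\kappa^{-1}{\rm Ric}(\kappa)-(D^\mu-4D^\mu\sigma)\tilde L_\mu+\tfrac14\F^{\mu\nu}\F_{\mu\nu}^T\kappa\,,\nonumber\\
\tilde R_{\mu a}&=(\nabla_b-4\nabla_b\sigma)(\tilde L_\mu)_{ba}-\tr\tilde L_\mu\tilde L_a+4\nabla_aD_\mu\sigma+\tfrac12(D^\nu-4D^\nu\sigma)(\kappa\F_{\mu\nu})_a\,.
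\end{align}
The Weyl rescaling in six dimensions is
\begin{equation}
\hat R=\tilde R-4({\rm Hess}\,\sigma-d\sigma\,d\sigma)-\Xi\,\tilde g\,,\qquad\Xi=D^\mu D_\mu\sigma+\Xi_S\,,\qquad\Xi_S=\nabla_a(\kappa^{-1}_{ab}\nabla_b\sigma)\,,
\end{equation}
where the Hessian with respect to $\tilde g$ has components
\begin{equation}
\begin{gathered}
{\rm Hess}_{\mu\nu}\,\sigma=D_{(\mu}D_{\nu)}\sigma\,,\qquad{\rm Hess}_{ab}\,\sigma=\nabla^\kappa_a\nabla_b\sigma+(\kappa\tilde L_\mu)_{ab}D^\mu\sigma\,,\\
{\rm Hess}_{\mu a}\,\sigma=\nabla_aD_\mu\sigma-(\tilde L_\mu)_{ba}\nabla_b\sigma-\tfrac12(\kappa\F_{\mu\nu})_aD^\nu\sigma\,.
\end{gathered}
\end{equation}
These formulas give (\ref{R1}) and (\ref{R3}) directly.

For the internal components, the three-dimensional Weyl rescaling $\kappa=e^{-4\sigma}h$ gives
\begin{equation}
{\rm Ric}(\kappa)-4\nabla^\kappa d\sigma+4\,d\sigma\,d\sigma={\rm Ric}(h)-2\nabla^hd\sigma-8\,d\sigma\,d\sigma+2\,\Xi_S\,\kappa\,.
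\label{weyl3}
\end{equation}
By (\ref{vert2}), $\nabla_a\sigma=\frac12w_a$, and the Levi-Civita connection of $h$ differs from the round one by $\Gamma^c_{ab}=w_c\,\delta_{ab}$. Hence
\begin{equation}
{\rm Ric}(h)=\lambda(\tau-S)\,,\qquad2\nabla^hd\sigma=\lambda S-1-w^2-ww^T\,.
\end{equation}
The first three terms on the right of (\ref{weyl3}) then add up to $\lambda\tau+1+w^2-2\lambda S-ww^T$. Together with $D^\mu\tilde L_\mu=D^\mu L_\mu-2D^\mu D_\mu\sigma$, this gives (\ref{R2}).

\begin{thebibliography}{99}
\bibitem{dWN} B.~de Wit and H.~Nicolai, \emph{The consistency of the $S^7$ truncation in $D=11$ supergravity}, Nucl.\ Phys.\ B281 (1987) 211.
\bibitem{NVvN} H.~Nastase, D.~Vaman and P.~van Nieuwenhuizen, \emph{Consistency of the AdS$_7\times S_4$ reduction and the origin of self-duality in odd dimensions}, hep-th/9911238.
\bibitem{BHS} A.~Baguet, O.~Hohm and H.~Samtleben, \emph{Consistent type IIB reductions to maximal 5D supergravity}, arXiv:1506.01385.
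\bibitem{DKSS} S.~Deger, A.~Kaya, E.~Sezgin and P.~Sundell, \emph{Spectrum of $D=6$, $N=4b$ supergravity on AdS$_3\times S^3$}, hep-th/9804166.
\bibitem{deBoer} J.~de Boer, \emph{Six-dimensional supergravity on $S^3\times$AdS$_3$ and 2d conformal field theory}, hep-th/9806104.
\bibitem{CLP} M.~Cveti\v{c}, H.~L\"u and C.~N.~Pope, \emph{Consistent Kaluza-Klein sphere reductions}, hep-th/0003286.
\bibitem{DSSV} N.~S.~Deger, H.~Samtleben, \"O.~Sar{\i}o\u{g}lu and D.~Van den Bleeken, \emph{A supersymmetric reduction on the three-sphere}, arXiv:1410.7168.
\bibitem{HMS} O.~Hohm, E.~T.~Musaev and H.~Samtleben, \emph{$O(d+1,d+1)$ enhanced double field theory}, arXiv:1707.06693.
\bibitem{SS} H.~Samtleben and \"O.~Sar{\i}o\u{g}lu, \emph{Consistent $S^3$ reductions of six-dimensional supergravity}, Phys.\ Rev.\ D100 (2019) 086002, arXiv:1907.08413.
\bibitem{Eloy} C.~Eloy, \emph{Kaluza-Klein spectrometry for AdS$_3$ vacua}, SciPost Phys.\ 10 (2021) 131, arXiv:2011.11658.
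\bibitem{MWW} D.~R.~Mayerson, R.~A.~Walker and N.~P.~Warner, \emph{Microstate geometries from gauged supergravity in three dimensions}, arXiv:2004.13031.
\bibitem{ELS} C.~Eloy, G.~Larios and H.~Samtleben, \emph{Triality and the consistent reductions on AdS$_3\times S^3$}, arXiv:2111.01167.
\bibitem{APT} G.~Arutyunov, A.~Pankiewicz and S.~Theisen, \emph{Cubic couplings in $D=6$ ${\cal N}=4b$ supergravity on AdS$_3\times S^3$}, hep-th/0007061.
\bibitem{NS1} H.~Nicolai and H.~Samtleben, \emph{$N=8$ matter coupled AdS$_3$ supergravities}, hep-th/0106153.
\bibitem{NS2} H.~Nicolai and H.~Samtleben, \emph{Kaluza-Klein supergravity on AdS$_3\times S^3$}, hep-th/0306202.
\bibitem{Malek} E.~Malek, \emph{Half-maximal supersymmetry from exceptional field theory}, arXiv:1707.00714.
\bibitem{CJPW} D.~Cassani, G.~Josse, M.~Petrini and D.~Waldram, \emph{Systematics of consistent truncations from generalised geometry}, arXiv:1907.06730.
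\bibitem{RST} A.~Rudra, C.~Sterckx and M.~Trigiante, \emph{Consistent truncations from duality symmetries and desingularization of orbifold uplifts}, arXiv:2604.09137.
\bibitem{GHW} B.~Ganchev, A.~Houppe and N.~P.~Warner, \emph{Elliptical and purely NS superstrata}, arXiv:2207.04060.
\bibitem{Micro} B.~Ganchev, S.~Giusto, A.~Houppe, R.~Russo and N.~P.~Warner, \emph{Microstrata}, arXiv:2307.13021.
\bibitem{RW} T.~Ramella and N.~P.~Warner, \emph{The special locus}, arXiv:2505.24087.
\bibitem{MSV} E.~Malek, H.~Samtleben and V.~Vall Camell, \emph{Supersymmetric AdS$_7$ and AdS$_6$ vacua and their consistent truncations with vector multiplets}, arXiv:1901.11039.
\bibitem{DNPW} M.~J.~Duff, B.~E.~W.~Nilsson, C.~N.~Pope and N.~P.~Warner, \emph{On the consistency of the Kaluza-Klein ansatz}, Phys.\ Lett.\ B149 (1984) 90.
\bibitem{DPS} M.~J.~Duff, C.~N.~Pope and K.~S.~Stelle, \emph{Consistent interacting massive spin-2 requires an infinity of states}, Phys.\ Lett.\ B223 (1989) 386.
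\bibitem{Romans} L.~J.~Romans, \emph{Self-duality for interacting fields: covariant field equations for six-dimensional chiral supergravities}, Nucl.\ Phys.\ B276 (1986) 71.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987), chapter 9.
\end{thebibliography}

\end{document}
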